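\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ux}{\underline{x}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

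\begin{document}

\title{On Laws of Large Numbers for Nash Equilibria of Games with Mean-Field Interactions and Markovian Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$-player stochastic differential games whose drift and diffusion depend on the empirical measure of the players and on a common Markov chain. Without monotonicity or uniqueness assumptions, we determine every possible limit of the empirical measures of approximate Nash equilibria in Markov feedback form. The limits are exactly the weak equilibria of the mean-field game. The main point is that each weak equilibrium is attained, although it may depend on the whole past and on extra randomness, while a Markov feedback sees only the present state. Already without switching, this answers a question of Lacker and Le Flem. The players write the history into their own positions at a vanishing cost, and backward uniqueness for the Fokker--Planck equation shows that the noise cannot erase it. We also show that the law of large numbers fails if the diffusion is controlled, or if the controls and costs are unbounded. It fails even for symmetric Lipschitz Markov feedbacks, uniformly elliptic noise, and a monotone game with a unique mean-field equilibrium.

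\medskip
\noindent{\bf Key Words.} Mean-field game, Markovian switching process, law of large numbers, Markov feedback, backward uniqueness, controlled diffusion.

\medskip
\noindent{\bf Mathematics Subject Classification.} 91A16, 60J27, 60J60, 93E20.

\medskip
\noindent{\bf Running title.} LLN for Nash Equilibria with Markovian Switching
\end{abstract}

\section{Introduction}\label{sec:int}

This paper is about the large-population limit of Nash equilibria in games with mean-field interactions and a common Markovian switching. It draws on two lines of work.

The first concerns particle systems in a switching environment. Nguyen, Yin, and Hoang \cite{NYH20} proved a law of large numbers for weakly interacting diffusions modulated by a common Markov chain. The limit is the conditional law of a McKean--Vlasov diffusion given the history of the chain. Their motivation was an $N$-player game in which each player controls his own drift through a compact action set, and the diffusion depends on the empirical measure. Games with switching are also studied in \cite{WC25,WZ12}. The theorem of \cite{NYH20} does not apply to the equilibria of such a game. An equilibrium feedback depends on all $N$ states, and in general it has no regularity that is uniform in $N$.

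The second line is the convergence problem for mean-field games, which goes back to Huang, Malham\'e, and Caines \cite{HMC06} and to Lasry and Lions \cite{LL07}. For open-loop strategies, see Lacker \cite{La16} and Fischer \cite{Fi17}. For closed-loop strategies, Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL19} proved convergence under a monotonicity condition. Without monotonicity, the right limit objects are the weak equilibria of Carmona, Delarue, and Lacker \cite{CDL16}, in which the flow of measures may carry randomness of its own. Lacker \cite{La20} proved that all limits of closed-loop approximate equilibria are weak equilibria. Lacker and Le Flem \cite{LLF23} and Djete \cite{Dj23} extended this to Brownian common noise.

The converse is less well understood. Deterministic equilibria are limits of Markov approximate equilibria \cite{La20}. A general weak equilibrium is reached in \cite{LLF23} by giving the players an external signal and perfect recall. It is reached in \cite{Dj23} by path-dependent strategies, in the presence of a nondegenerate Brownian common noise. Lacker and Le Flem leave three points open \cite[Sections 1.2 and 2.2]{LLF23}.
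\begin{itemize}
\item[(Q1)] Is every weak equilibrium a limit of approximate equilibria in \emph{Markov} strategies? They stress that this is open even without common noise.
\item[(Q2)] May the diffusion coefficient depend on the empirical measure, or on the control?
\item[(Q3)] May the action set be unbounded?
\end{itemize}
The game of \cite{NYH20} meets two of these at once. Its diffusion depends on the empirical measure, and its mean-field equilibria depend on the history of the chain, which a Markov strategy does not see.

We address all three points. Theorem \ref{thm-main} shows that the limits of Markov approximate equilibria are exactly the weak equilibria, with interaction in the diffusion allowed. Without switching, this answers (Q1) affirmatively. With switching, we need the control to have some effect on the drift at each time, and Remark \ref{rem-A3} shows that such a condition is needed. Theorems \ref{thm-vol} and \ref{thm-unb} give negative answers for controlled diffusions and for unbounded actions.

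The idea behind (Q1) is that a large population can serve as its own memory. We split the players into finitely many pairs of large groups. To record a symbol, the two groups of one pair push in opposite directions for a short time, which costs each player very little. Afterwards they use the same feedback, so their distributions solve the same linear parabolic equation. By backward uniqueness the two distributions never coincide again. Thus the symbol can be read from the present state at every later time. Public lotteries are read from the fine digits of one player's position, which no bounded drift can bias.

When the diffusion is controlled, the fine digits can be manipulated, and a population can use them as an amplifier. We exploit this to detect and punish the deviation of a single player among $N$, using only the present state. This contrasts with the convergence of open-loop equilibria under volatility control proved by Bayraktar and Horikawa \cite{BH26}.

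Several ingredients are borrowed. Part (i) of Theorem \ref{thm-main} uses the discretization of \cite{CDL16}, and part (ii) uses the Girsanov-weighted empirical measures of \cite{La20}. Drawing lotteries from the noise appears in \cite{Dj23}. Communicating through actions is familiar in repeated games \cite{GHN06}. Trigger strategies were used by Cardaliaguet and Rainer \cite{CR20} to defeat the mean-field limit in ergodic games with path-dependent strategies. Backward uniqueness is proved by logarithmic convexity \cite{AN67,Gh86}. The new results are part (iii) of Theorem \ref{thm-main} and the theorems of Section \ref{sec:fail}.

Our results concern approximate equilibria, not exact ones, and we give no rates. The coefficients in Theorem \ref{thm-main} are bounded and the diffusion is nondegenerate. The strategies built in part (iii) are not symmetric, since they distinguish the groups. We do not treat Brownian common noise, except in Remark \ref{rem-A3}.

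Section \ref{sec:for} formulates the game and states the main theorem. Section \ref{sec:pre} gathers the tools, and Section \ref{sec:lln} proves the theorem. Section \ref{sec:fail} treats controlled diffusions and unbounded actions. The technical proofs are in the Appendix.

\section{Formulation}\label{sec:for}

Fix $T>0$, a compact metric space $U$, and a probability measure $\mu_0$ on $\rr^d$. Let $\alpha(\cdot)$ be a Markov chain on $\SSS=\{1,\ldots,m_0\}$ with generator $Q$ and a given initial law. The case $m_0=1$, with no switching, is allowed. The states of the players satisfy
\begin{equation}\label{dyn}
dx_i(t)=b\big(t,x_i(t),\mu_N(t),\alpha(t),u_i(t)\big)dt+\sigma\big(x_i(t),\mu_N(t),\alpha(t)\big)dw_i(t),\quad 1\le i\le N,
\end{equation}
where $\mu_N(t)=\frac1N\sum_j\delta_{x_j(t)}$. The $w_i$ are $d$-dimensional Brownian motions, the $x_i(0)$ have law $\mu_0$, and all of these and $\alpha$ are independent. Player $i$ minimizes
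\begin{equation}\label{cost}
J_i=\EE\Big[\int_0^TR\big(t,x_i(t),\mu_N(t),\alpha(t),u_i(t)\big)dt+g\big(x_i(T),\mu_N(T),\alpha(T)\big)\Big].
\end{equation}

\para{Notation.}
Let $\mathscr M_1$ be the space of probability measures on $\rr^d$ with the bounded Lipschitz metric $\|\cdot\|_{BL}$, and write $\langle\mu,f\rangle=\int f\,d\mu$. Put $\cC=C([0,T],\mathscr M_1)$ and $\cD=D([0,T],\SSS)$, the latter with the Skorohod topology. We write $\ux=(x_1,\ldots,x_N)$, denote coordinates in $\rr^d$ by superscripts, and set $a=\sigma\sigma'$ and
$$
\cL(t,\mu,\iota,u)f(x)=b(t,x,\mu,\iota,u)\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big(a(x,\mu,\iota)D^2f(x)\big).
$$
Filtrations are completed. We say that $\alpha$ is an $\FF$-chain if $f(\alpha(t))-\int_0^tQf(\alpha(s))ds$ is an $\FF$-martingale for every $f$. Distances between laws are Prohorov distances. Constants $C$ depend only on the data.

\para{Assumption A.}
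\begin{itemize}
\item[(A1)] The functions $b,\sigma,R,g$ are bounded and jointly continuous. The $d\times d$ matrix $\sigma$ is Lipschitz in $(x,\mu)$, and $a$ is uniformly positive definite.
\item[(A2)] Uniformly in its other arguments, $b$ is Lipschitz in $\mu$ for $\|\cdot\|_{BL}$. If $\sigma$ does not depend on $\mu$, it suffices that $b$ be Lipschitz in $\mu$ for the total variation metric.
\item[(A3)] Either $m_0=1$, or for every $(t,\mu,\iota)$ there is an $x$ such that $u\mapsto b(t,x,\mu,\iota,u)$ is not constant.
\end{itemize}

A \emph{strategy} is a $U$-valued Borel nonanticipative functional of the paths of $\ux$ and $\alpha$. It is \emph{Markov} if it is a Borel function of $(t,\ux(t),\alpha(t))$. We realize $(\ux,\alpha)$ as the strong solution of \eqref{dyn} with $b=0$. For each profile $\uu=(u_1,\ldots,u_N)$, Girsanov's theorem gives a measure $\PP^{\uu}$ under which \eqref{dyn} holds. A profile is an \emph{$\epsilon$-Nash equilibrium} if no player can lower his cost by more than $\epsilon$ with any other strategy. Thus a Markov equilibrium must also resist path-dependent deviations.

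To describe the limit, let $\cQ$ be the set of \emph{feedbacks}. These are Borel kernels $q(t,x;du)$ from $[0,T]\times\rr^d$ to $U$, identified up to Lebesgue-null sets. We give $\cQ$ the topology of vague convergence of $q(t,x;du)\,dx\,dt$, for which it is compact and metrizable \cite{Va90}. For $(\mu,\varsigma,q)\in\cC\times\cD\times\cQ$, let $\nu=\nu[\mu,\varsigma,q]$ solve
\begin{equation}\label{FP}
\langle\nu(t),f\rangle=\langle\mu_0,f\rangle+\int_0^t\!\!\iint\cL\big(s,\mu(s),\varsigma(s),u\big)f(x)\,q(s,x;du)\,\nu(s,dx)\,ds,\quad f\in C_b^2(\rr^d),
\end{equation}
and put
$$
\cJ(\mu,\varsigma,q)=\int_0^T\!\!\iint R\big(t,x,\mu(t),\varsigma(t),u\big)q(t,x;du)\nu(t,dx)dt+\big\langle\nu(T),g(\cdot,\mu(T),\varsigma(T))\big\rangle .
$$
Let $M(\varsigma,q)$ be the unique $\mu$ with $\mu=\nu[\mu,\varsigma,q]$. Lemmas \ref{lem-FP} and \ref{lem-MV} justify these definitions. A random feedback is \emph{adapted} to $\FF=(\cF_t)$ if its restriction to $[0,t]\times\rr^d$ is $\cF_t$-measurable for each $t$.

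\begin{defn}\label{def-eq}
Let $\alpha$ be an $\FF$-chain, let $q$ be adapted, and put $\mu=M(\alpha,q)$. The \emph{defect} of $(\FF,q)$ is
$$
\EE\cJ(\mu,\alpha,q)-\inf\big\{\EE\cJ(\mu,\alpha,q'):q'\text{ adapted to }\FF\big\}.
$$
If the defect is zero, $(\FF,q,\mu)$ is a \emph{weak equilibrium}. The set of laws of $(\mu,\alpha)$, over all weak equilibria on all probability spaces, is denoted by $\mathscr E$.
\end{defn}

The relation $\mu=M(\alpha,q)$ says that $\mu(t)$ is the conditional law given $\cF_t$ of a McKean--Vlasov diffusion that uses the feedback $q$. When $\FF$ is generated by $\alpha$, this is the type of limit found in \cite{NYH20}.

\begin{thm}\label{thm-main}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[{\rm(i)}] The set $\mathscr E$ is not empty.
\item[{\rm(ii)}] Let $\epsilon_N\to0$. Along any sequence of $\epsilon_N$-Nash equilibria, the laws of $(\mu_N,\alpha)$ on $\cC\times\cD$ are relatively compact, and every limit point belongs to $\mathscr E$.
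\item[{\rm(iii)}] Assume also {\rm(A3)}. For every law in $\mathscr E$ there are $\epsilon_N\to0$ and {\em Markov} $\epsilon_N$-Nash equilibria along which $(\mu_N,\alpha)$ converges weakly to that law.
\end{itemize}
\end{thm}

Under Assumption A, therefore, Markov approximate equilibria exist and have the same limits as path-dependent ones. They all obey one and the same law of large numbers if and only if $\mathscr E$ is a singleton.

For $m_0=1$ and $\sigma=I$, every weak semi-Markov equilibrium of \cite{La20} is a weak equilibrium in our sense, with $\FF$ generated by $\mu$; this follows from Lemma \ref{lem-simple}. The total variation condition in (A2) is the one used in \cite{La20} to reach deterministic equilibria. So part (iii) answers (Q1) in that setting.

\begin{rem}\label{rem-A3}
Part (iii) is false without (A3). Take $d=1$, $T=2$, $U=[-1,1]$, $\mu_0=\delta_0$, $\sigma=1$, $R=g=0$, $b=(t-1)^+u$, and an irreducible two-state chain. Every adapted feedback is an equilibrium. Choose the one that uses $u=\pm1$ after time $1$ according to the value of $\alpha(1/2)$. Then $\mu(2)$ determines $\alpha(1/2)$. Under a Markov profile, however, $\ux(1)$ is independent of $\alpha$. Hence $\mu_N(2)$ is conditionally independent of $\alpha(1/2)$ given $\alpha(1)$, and this passes to the limit. The same example works with an additive common Brownian motion in place of $\alpha$. So (Q1) also needs a condition like (A3) in the setting of \cite{LLF23}.
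\end{rem}

The games with controlled diffusion and with unbounded actions are formulated in Section \ref{sec:fail}.

\section{Preliminaries}\label{sec:pre}

Conditions (A1) and (A2) are in force in this section and the next.

\subsection{Fokker--Planck Equations with Markovian Switching}

The next three lemmas are proved in the Appendix.

\begin{lem}\label{lem-FP}
For each $\mu\in\cC$, $\varsigma\in\cD$, and Borel kernel $q$, equation \eqref{FP} has exactly one solution among weakly continuous flows of finite positive measures. Moreover:
\begin{itemize}
\item[{\rm(i)}] All these solutions lie in one compact convex set $\mathcal K\subset\cC$.
\item[{\rm(ii)}] For $t>0$, $\nu(t)$ has a positive continuous density. For $s>0$ we have $\nu\in C([s,T],L^2)$ and $\nabla\nu\in L^1\cap L^2([s,T]\times\rr^d)$.
\item[{\rm(iii)}] The maps $\nu[\cdot]$ and $\cJ$ are continuous on $\cC\times\cD\times\cQ$.
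\end{itemize}
\end{lem}

\begin{lem}\label{lem-MV}
For each $(\varsigma,q)$ there is exactly one $\mu=M(\varsigma,q)$ with $\mu=\nu[\mu,\varsigma,q]$. The map $M$ is continuous and nonanticipative.
\end{lem}

\begin{lem}\label{lem-back}
Let $\mu=M(\varsigma,q)$ and $s>0$. Suppose that $q^+$ and $q^-$ agree on $[s,T]\times\rr^d$. If $\nu[\mu,\varsigma,q^+]$ and $\nu[\mu,\varsigma,q^-]$ differ at time $s$, then they differ at every time in $[s,T]$.
\end{lem}

The \emph{occupation measure} of a solution of \eqref{FP} is $m=q(t,x;du)\nu(t,dx)dt$. Since the density of $\nu$ is positive, the restriction of $q$ to $[0,t]$ is a Borel function of the restriction of $m$ to $[0,t]$.

A \emph{step feedback} is a map $v:[0,T]\times\rr^d\to U$ that is constant on each cell of a finite partition into (possibly unbounded) boxes. We identify $v$ with the kernel $\delta_v$. Step feedbacks are dense in $\cQ$ \cite{Va90}. An adapted feedback is \emph{simple} if, for some $K$ and $t_k=kT/K$, it has the following form. On $[0,t_1)$ it is a fixed step feedback. On $[t_k,t_{k+1})$, $1\le k<K$, it is a step feedback determined by a finite-valued $\cF_{t_k}$-measurable variable $\xi_k$.

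\begin{lem}\label{lem-simple}
Every adapted feedback is a limit in probability of simple ones. If $\cF_{t_k}$ is generated by a variable $\Xi_k$ with values in a Polish space, then $\xi_k$ can be chosen as a Borel function of $\Xi_k$ that is continuous at almost every point.
\end{lem}

\begin{proof}
Put $\tau=T/K$. The delayed feedbacks $q(t-\tau,x)$, completed by a constant on $[0,\tau)$, converge to $q$ as $K\to\infty$. Their restrictions to $[t_k,t_{k+1})$ are $\cF_{t_k}$-measurable and range over a compact space. Replace each restriction by the nearest point of a fine finite net of step feedbacks. For the last claim, note that the sets whose boundary is null for the law of $\Xi_k$ form an algebra that generates the Borel $\sigma$-field.
\end{proof}

\subsection{$N$-Player Systems with Markovian Switching}

Fix a profile $\uu$, and let player $i$ replace $u_i$ by $v_i$. The new measure has a density process $Z_i$ with respect to $\PP^{\uu}$. It satisfies $dZ_i=Z_i\gamma_i\cdot dw_i$, where $\gamma_i=\sigma^{-1}\big(b(\cdots,v_i)-b(\cdots,u_i)\big)$ is bounded. Hence
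\begin{equation}\label{Z}
\EE^{\uu}\sup_{t\le T}Z_i(t)^2\le C,
\end{equation}
with $C$ independent of $N$. For a set $G$ of players, put
\begin{equation}\label{weighted}
\nu_N(t)=\frac1{|G|}\sum_{i\in G}Z_i(t)\delta_{x_i(t)},\qquad m_N=\frac1{|G|}\sum_{i\in G}Z_i(t)\delta_{(x_i(t),v_i(t))}\,dt .
\end{equation}
The choice $v_i=u_i$ gives $Z_i=1$ and the ordinary empirical measures of the group $G$.

\begin{lem}\label{lem-LLN}
Consider any sequence of profiles, strategies $v_i$, and sets $G$ with $|G|\to\infty$. Under $\PP^{\uu}$, the variables $(\mu_N,\alpha,\nu_N,m_N)$ are tight. For every limit $(\mu,\alpha,\nu,m)$ there is a random feedback $q$ such that $\nu=\nu[\mu,\alpha,q]$ and $m$ is its occupation measure.
\end{lem}

\begin{proof}
For $f\in C_b^2$, It\^o's formula gives
$$
d\big(Z_if(x_i)\big)=Z_i\,\cL(t,\mu_N,\alpha,v_i)f(x_i)\,dt+Z_i\big(\sigma'\nabla f(x_i)+f(x_i)\gamma_i\big)\cdot dw_i .
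$$
The martingales of different players are orthogonal. By \eqref{Z},
\begin{equation}\label{approxFP}
\EE\sup_{t\le T}\Big|\langle\nu_N(t)-\nu_N(0),f\rangle-\int_{[0,t]\times\rr^d\times U}\cL\big(s,\mu_N(s),\alpha(s),u\big)f(x)\,dm_N\Big|^2\le\frac{C_f}{|G|}.
\end{equation}
This controls the modulus of continuity of $\langle\nu_N,f\rangle$. Also, $\EE\sup_t\nu_N(t,\{|x|>r\})$ is at most $C\max_i\PP(\sup_t|x_i(t)|>r)^{1/2}$, which tends to $0$ as $r\to\infty$, uniformly in $N$. So $(\nu_N,m_N)$ is tight, and $\mu_N$ is a special case. Finally, $\nu_N(0)\to\mu_0$. Pass to the limit in \eqref{approxFP}, disintegrate $m$, and apply Lemma \ref{lem-FP}.
\end{proof}

\begin{rem}\label{rem-step}
Suppose that on some time interval $v_i(t)=v(t,x_i(t))$ for a step feedback $v$. Then $q=v$ on that interval. Indeed, $m$ is carried by the closure of the graph of $v$, and the boundaries of the cells are null because $\nu$ has a density. The same holds if $v$ is selected from a finite list by a variable that converges jointly with the others. It also holds if the rule is broken by one player, or on a set of times of vanishing length.
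\end{rem}

\section{Law of Large Numbers for Nash Equilibria}\label{sec:lln}

Section \ref{sub-char} proves part (ii) of Theorem \ref{thm-main}. Part (iii) takes three steps. We approximate a weak equilibrium by a plan with finitely many public messages. We implement the plan with strategies that remember the messages. Then we remove the memory.

\subsection{Weak Compactness and Characterization of Limits}\label{sub-char}

\begin{prop}\label{prop-forward}
Part {\rm(ii)} of Theorem {\rm\ref{thm-main}} holds.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem-LLN} to all players, with $v_i=u_i$. This gives tightness. Let $(\mu,\alpha,m)$ be a limit of $(\mu_N,\alpha,m_N)$, and let $\FF$ be generated by $\alpha$ and $m$. Then $\mu=M(\alpha,q)$ for an adapted $q$. The martingale property of the chain passes to the limit, so $\alpha$ is an $\FF$-chain. Moreover, $\frac1N\sum_iJ_i\to\EE\cJ(\mu,\alpha,q)$.

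Let $q'$ be a simple feedback whose variables $\xi_k$ are almost everywhere continuous functions of the restriction of $(\alpha,m)$ to $[0,t_k]$. Let $v_i$ be the strategy that evaluates these functions at $(\alpha,m_N)$ and applies the resulting step feedback to $x_i$. Form the weighted measures \eqref{weighted} for these $v_i$, and call them $\nu'_N$ and $m'_N$. The average of the $N$ costs of unilateral deviation equals
$$
\EE^{\uu}\Big[\int R\big(t,x,\mu_N(t),\alpha(t),u\big)\,dm'_N+\big\langle\nu'_N(T),g(\cdot,\mu_N(T),\alpha(T))\big\rangle\Big].
$$
By Lemma \ref{lem-LLN}, Remark \ref{rem-step}, and \eqref{Z}, this converges to $\EE\cJ(\mu,\alpha,q')$. Averaging the Nash inequalities gives $\EE\cJ(\mu,\alpha,q)\le\EE\cJ(\mu,\alpha,q')$. By Lemmas \ref{lem-simple} and \ref{lem-FP}(iii), the inequality extends to all adapted $q'$.
\end{proof}

\subsection{Approximation by Finite Plans}

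Put $b^{l,+}=\max_ub^l$ and $b^{l,-}=\min_ub^l$. The continuous function
$$
\Theta(t,\mu,\iota)=\sum_{l=1}^d\int\frac{(b^{l,+}-b^{l,-})(t,x,\mu,\iota)}{1+(x^l)^2}\,\mu(dx)
$$
measures the effect of the control. If $\mu$ has a positive density, then $\Theta(t,\mu,\iota)=0$ exactly when $b(t,x,\mu,\iota,\cdot)$ is constant for every $x$.

A \emph{plan} consists of:
\begin{itemize}
\item times $0=s_0<s_1<\cdots<s_J<s_{J+1}=T$;
\item a finite alphabet $\mathbb A$ that contains a blank $*$ and at least one other letter;
\item maps $\Phi_j:\mathbb A^{j-1}\times\SSS\times[0,1)\to\mathbb A$, $1\le j\le J$, that are step functions of the last variable;
\item step feedbacks $v_j(\cdot,\cdot\,;e_1,\ldots,e_j)$, $0\le j\le J$.
\end{itemize}
Let $\zeta_1,\ldots,\zeta_J$ be uniform on $[0,1)$, independent of each other and of $\alpha$. The \emph{messages} are
\begin{equation}\label{messages}
e_j=\Phi_j\big(e_1,\ldots,e_{j-1},\alpha(s_j),\zeta_j\big).
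\end{equation}
Let $\hat q$ equal $v_j(\cdot,\cdot\,;e_1,\ldots,e_j)$ on $[s_j,s_{j+1})$, and put $\hat\mu=M(\alpha,\hat q)$. Let $\hat\FF$ be generated by $\alpha$ and the messages, with $e_j$ observed at time $s_j$. The defect of the plan is that of $(\hat\FF,\hat q)$. The plan is \emph{writable} if, for every path of $\alpha$ and all values of the $\zeta_j$,
\begin{equation}\label{writable}
e_j\ne*\quad\Longrightarrow\quad\Theta\big(s_j,\hat\mu(s_j),\alpha(s_j)\big)>0 .
\end{equation}

\begin{prop}\label{prop-plan}
Assume {\rm(A3)}. For every weak equilibrium $(\FF,q,\mu)$ and every $\delta>0$, there is a writable plan with defect at most $\delta$ such that the laws of $(\hat\mu,\alpha)$ and $(\mu,\alpha)$ are within distance $\delta$.
\end{prop}

\begin{proof}
\underline{Step 1:} Reduce to a simple feedback.

Take simple $q_n\to q$ in probability. Then $\mu^n=M(\alpha,q_n)\to\mu$. Since $\cQ$ is compact and $\cJ$ is bounded and continuous,
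\begin{equation}\label{unif}
\EE\sup_{q'\in\cQ}\big|\cJ(\mu^n,\alpha,q')-\cJ(\mu,\alpha,q')\big|\to0 .
\end{equation}
So the defect of $(\FF,q_n)$ tends to $0$. Fix a large $n$ and write $\bar q=q_n$, with times $t_k$ and variables $\xi_k$. Replace $\FF$ by the filtration generated by $\alpha$ and the $\xi_k$, with $\xi_k$ observed at time $t_k$. This can only decrease the defect.

\underline{Step 2:} Treat the case $m_0\ge2$.

Since $\alpha$ is an $\FF$-chain, the conditional law of $\xi_k$ given $\alpha$ and $\xi_1,\ldots,\xi_{k-1}$ depends on $\alpha$ only through its restriction to $[0,t_k]$. Call this kernel $p_k$. Let $p_k^r$ be the conditional law of $\xi_k$ given $\xi_1,\ldots,\xi_{k-1}$ and the values of $\alpha$ on $(2^{-r}T/K)\mathbb Z\cap(0,t_k]$. By martingale convergence, $p_k^r\to p_k$ in $L^1$.

Keep the law of $\alpha$, and generate the $\xi_k$ with the kernels $p_k^r$. The new law of $(\alpha,\xi)$ converges to the old one in total variation as $r\to\infty$. By Lemma \ref{lem-simple}, the infimum in the defect may be taken over Borel nonanticipative functions of $(\alpha,\xi)$. Since $\cJ$ is bounded, the defects converge too.

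The new law is that of a plan. Its times are the grid points in $(0,T)$. Its message at $s_j$ is $\alpha(s_j)$, together with $\xi_k$ if $s_j=t_k$. By (A3) and Lemma \ref{lem-FP}(ii), $\Theta(s_j,\hat\mu(s_j),\alpha(s_j))$ is always positive. So the plan is writable.

\underline{Step 3:} Treat the case $m_0=1$.

Here the control may have no effect at some times, and we postpone the messages until it has. We omit $\alpha$ from the notation. Let $n$ be a multiple of $K$, and put $s_j=jT/n$. Use $\bar q$ on $[0,s_1)$. For $1\le j<n$, proceed recursively.
\begin{itemize}
\item If $\Theta(s_j,\hat\mu(s_j))>0$, let $e_j=(\xi_k:t_k\le s_j)$, and use $\bar q$ on $[s_j,s_{j+1})$.
\item Otherwise let $e_j=*$. On $[s_j,s_{j+1})$ use a step feedback that minimizes $R(s_j,x,\hat\mu(s_j),\cdot)$ to within $1/n$ for $|x|\le n$.
\end{itemize}
The measure $\hat\mu(s_j)$ is a function of $e_1,\ldots,e_{j-1}$. The messages take finitely many values, so their law can be generated as in \eqref{messages}. This defines a writable plan, with feedback $\hat q_n$.

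Fix a value of $\xi$. The functions $b$ and $R$ are uniformly continuous on compact sets, and all flows lie in $\mathcal K$. On the blank intervals, the oscillation of $b$ in $u$ therefore tends to $0$, locally uniformly in $x$. On the same intervals, the running cost of $\hat q_n$ exceeds that of $\bar q$ by at most $o(1)$, again locally uniformly. Let $q_\infty$ be a limit point of $\hat q_n$. Along the flow $M(q_\infty)$, the feedback $q_\infty$ has the same drift as $\bar q$ and no larger running cost, almost everywhere. By Lemma \ref{lem-MV}, $M(q_\infty)=M(\bar q)$. Consequently,
$$
M(\hat q_n)\to M(\bar q),\qquad\limsup_n\cJ\big(M(\hat q_n),\hat q_n\big)\le\cJ\big(M(\bar q),\bar q\big).
$$
The messages carry less information than the $\xi_k$. Arguing as in \eqref{unif}, we see that the defect of the plan is at most that of $\bar q$ plus $o(1)$.
\end{proof}

\subsection{Approximate Equilibria with Memory}

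Fix a writable plan, and take $0<\Delta<\min_j(s_{j+1}-s_j)$. A \emph{register} is a triple $r=(j,e,l)$ with $1\le j\le J$, $e\in\mathbb A\setminus\{*\}$, and $1\le l\le d$. Split the players into groups $G_r^+$ and $G_r^-$, two for each register, with sizes that differ by at most one. Let $u^{l,\pm}(t,x,\mu,\iota)$ be Borel maps at which $b^l$ equals $b^{l,\pm}$.

\para{The rule.} Let $t\in[s_j,s_{j+1})$, and let a word $(e_1,\ldots,e_j)$ be given. If $t<s_j+\Delta$ and $i\in G^\pm_{(j,e_j,l)}$, player $i$ uses $u^{l,\pm}(t,x_i(t),\mu_N(t),\alpha(t))$. In every other case he uses $v_j(t,x_i(t);e_1,\ldots,e_j)$.

\medskip
Let $\zeta(t)$ be the fractional part of $x_1^1(t)/\Delta^{1/3}$. In the $N$-player game we define the messages by \eqref{messages} with $\zeta_j=\zeta(s_j)$. Let $\uu^{N,\Delta}$ be the profile that applies the rule to these messages. Define also
$$
\cB_1=\big\{\Phi_j(e_1,\ldots,e_{j-1},\alpha(t),\zeta(t))\ne e_j\text{ for some $j$ and some }t\in[s_j,s_j+\Delta]\big\}.
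$$

\begin{prop}\label{prop-memory}
Let the plan have defect at most $\delta$, where $\delta>0$. There are $\Delta_0$ and $N_0$ such that the following holds for $\Delta\le\Delta_0$ and $N\ge N_0$. The profile $\uu^{N,\Delta}$ is a $2\delta$-Nash equilibrium. Under it, $\PP(\cB_1)\le\delta$, and the law of $(\mu_N,\alpha)$ is within distance $\delta$ of that of $(\hat\mu,\alpha)$.
\end{prop}

\begin{proof}
Take any sequence along which $N\to\infty$ and $\Delta\to0$. Let one player $i=i_N$ use an arbitrary strategy $v$, possibly the prescribed one, while the others follow $\uu^{N,\Delta}$. We work under the resulting measure.

\underline{Step 1:} Show that the lotteries are fair.

Put $\ell=\Delta^{1/3}$, $\eta=\ell^{4/3}$, and $s=s_j$. Let $\sigma_1(t)$ denote the diffusion matrix of player $1$ at time $t$. By (A1), $\EE|\sigma_1(t)-\sigma_1(s-\eta)|^2\le C\eta$ for $t\in[s-\eta,s]$. The drift is bounded, so
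$$
x_1(s)=x_1(s-\eta)+\sigma_1(s-\eta)\big(w_1(s)-w_1(s-\eta)\big)+\rho,\qquad\EE|\rho|^2\le C\eta^2 .
$$
For each integer $k\ne0$ it follows that
\begin{equation}\label{fair}
\EE\Big|\EE\big[e^{2\pi\sqrt{-1}\,k\zeta(s)}\,\big|\,\ux(t),\alpha(t):t\le s-\eta\big]\Big|\le e^{-k^2\eta/(C\ell^2)}+C|k|\eta/\ell\to0 .
\end{equation}
In particular, $\zeta(s_j)$ is asymptotically uniform. On $[s_j,s_j+\Delta]$, the process $x_1/\ell$ moves by $O(\Delta^{1/6})$ in probability, and $\alpha$ jumps with probability $O(\Delta)$. Since $\Phi_j$ is a step function, $\PP(\cB_1)\to0$.

\underline{Step 2:} Pass to the limit.

Along a subsequence, $\big(\alpha,(\zeta(s_j))_j,\mu_N,x_i,\delta_{v(t)}(du)dt\big)$ converges in law to some $(\alpha,(\zeta_j)_j,\mu,x,\Lambda)$. Let $\cG_t$ be generated by the restrictions of $\alpha$, $x$, and $\Lambda$ to $[0,t]$, and by the $\zeta_j$ with $s_j\le t$. Then:
\begin{itemize}
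\item[(a)] $\alpha$ is a $(\cG_t)$-chain;
\item[(b)] $\zeta_j$ is uniform and independent of $\cG_s$ for each $s<s_j$, by \eqref{fair}.
\end{itemize}
So the $\zeta_j$ are independent of each other and of $\alpha$, and the messages converge jointly to those of the plan. By Lemma \ref{lem-LLN} and Remark \ref{rem-step}, $\mu=M(\alpha,\hat q)=\hat\mu$. Furthermore:
\begin{itemize}
\item[(c)] for $f\in C_b^2$, the following process is a continuous $(\cG_t)$-martingale:
$$
M^f(t)=f(x(t))-f(x(0))-\int_{[0,t]\times U}\cL\big(s,\hat\mu(s),\alpha(s),u\big)f(x(s))\,\Lambda(ds,du).
$$
\end{itemize}

\underline{Step 3:} Identify the cost of player $i$.

Write $e=(e_1,\ldots,e_J)$, and let $H=h(e)\prod_kh_k(\alpha(r_k))$ for bounded functions $h,h_k$ and finitely many times $r_k$. Compute $H_t=\EE[H|\cG_t]$ by backward induction over the times $r_k$ and $s_j$, using (a) and (b). We find that $H_t$ is $\hat\cF_t$-measurable and has paths of bounded variation. It is therefore orthogonal to $M^f$, and $\EE[HM^f(t)]=0$. Such variables $H$ generate $\sigma(\alpha,e)$. Hence
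$$
\EE[M^f(t)|\alpha,e]=0,\qquad\EE[Y|\alpha,e]=\EE[Y|\hat\cF_t]\ \text{ for bounded $\cG_t$-measurable }Y .
$$
Since $x(0)$ is independent of $\alpha(0)$, the second identity shows that $x(0)$ has conditional law $\mu_0$ given $(\alpha,e)$.

By the first identity, the conditional law of $x(t)$ given $(\alpha,e)$ solves \eqref{FP}. Its occupation measure is $\EE[\delta_{x(t)}(dx)\Lambda(dt,du)|\alpha,e]$. By the second identity, the corresponding feedback $q'$ is adapted to $\hat\FF$. Thus
$$
J_i\to\EE\cJ(\hat\mu,\alpha,q')\ge\EE\cJ(\hat\mu,\alpha,\hat q)-\delta .
$$
If $v$ is the prescribed strategy, then $q'=\hat q$, by the argument of Remark \ref{rem-step}. The sequences $N$, $\Delta$, $i_N$, and $v$ were arbitrary, so the proposition follows.
\end{proof}

\subsection{Removing the Memory}

Let $\nu^\pm_{N,r}(t)$ be the empirical measure of the group $G_r^\pm$. For $e\ne*$ put
$$
D_{j,e}(t)=\sum_{l=1}^d\big\|\nu^+_{N,(j,e,l)}(t)-\nu^-_{N,(j,e,l)}(t)\big\|_{BL}.
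$$
Fix a threshold $\theta>0$. For $t\ge s_j+\Delta$, let $\tilde e_j(t)$ be the first letter $e\ne*$ with $D_{j,e}(t)>\theta$, and let $\tilde e_j(t)=*$ if there is none. This is a function of $\ux(t)$ alone. Define
$$
\cB_2=\big\{\tilde e_j(t)\ne e_j\text{ for some $j$ and some }t\in[s_j+\Delta,T]\big\}.
$$

\begin{prop}\label{prop-read}
Let $\delta>0$. For every sufficiently small $\Delta$ there is $\theta>0$ such that, under $\uu^{N,\Delta}$, we have $\limsup_{N\to\infty}\PP(\cB_2)\le2\delta$.
\end{prop}

\begin{proof}
Choose a compact set $\Gamma\subset\cD$ with $\PP(\alpha\notin\Gamma)\le\delta$, whose paths have no jump in a fixed neighborhood of the times $s_j$.

Fix $\Delta$ and let $N\to\infty$. By Lemma \ref{lem-LLN}, the variables $(\alpha,e,\mu_N,(\nu^\pm_{N,r})_r)$ are tight. Every limit satisfies $\mu=M(\alpha,q)$ and $\nu_r^\pm=\nu[\mu,\alpha,q_r^\pm]$ for some feedbacks $q$ and $q_r^\pm$. Let $\hat q$ and $\hat\mu$ be given by the plan for the limit values of $(\alpha,e)$. By Remark \ref{rem-step}:
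\begin{itemize}
\item $q=\hat q$ outside the intervals $[s_j,s_j+\Delta]$;
\item if $r=(j,e',l)$ with $e'\ne e_j$, then $q^+_r=q^-_r=\hat q$, so $\nu_r^+=\nu_r^-$;
\item if $r=(j,e_j,l)$, then $q_r^\pm=\hat q$ outside $[s_j,s_j+\Delta]$.
\end{itemize}
In the last case, the $l$th component of the drift of $q_r^\pm$ on $[s_j,s_j+\Delta]$ is $b^{l,\pm}$. Indeed, the integral of the continuous function $|b^l-b^{l,\pm}|$ against the occupation measure over that interval vanishes for every $N$.

Suppose that $\alpha\in\Gamma$ and $e_j\ne*$. The maps $M$ and $\nu[\cdot]$ are uniformly continuous on $\Gamma\times\cQ$ and $\mathcal K\times\Gamma\times\cQ$. So $\mu$ and all the $\nu_r^\pm$ approach $\hat\mu$ as $\Delta\to0$, uniformly over $\Gamma$, over the messages, and over the limit points. Apply \eqref{FP} to $f_l(x)=\arctan x^l$. For $r=(j,e_j,l)$ the two flows agree at time $s_j$, and their second-order terms cancel to leading order. Hence
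\begin{equation}\label{gap}
\sum_{l=1}^d\big\langle\big(\nu^+_{(j,e_j,l)}-\nu^-_{(j,e_j,l)}\big)(s_j+\Delta),f_l\big\rangle=\Delta\Big(\Theta\big(s_j,\hat\mu(s_j),\alpha(s_j)\big)+o(1)\Big),
\end{equation}
with the same uniformity. By \eqref{writable} and compactness, the values of $\Theta$ that occur here are bounded away from $0$. We now fix $\Delta$ so small that \eqref{gap} is positive.

For some $l$, the two flows of the register $(j,e_j,l)$ then differ at time $s_j+\Delta$. They use the same feedback afterwards. By Lemma \ref{lem-back} they differ at every later time, and by continuity their distance has a positive minimum.

Let $\rho_N$ be the minimum of $D_{j,e_j}(t)$ over all $j$ with $e_j\ne*$ and all $t\in[s_j+\Delta,T]$. Put $\rho_N=1$ if all messages are blank. We have shown that every limit $\rho$ of $\rho_N$ satisfies $\PP(\rho=0)\le\delta$. Hence there is $\theta>0$ with $\limsup_N\PP(\rho_N\le\theta)\le2\delta$. Otherwise we could find $\theta_n\to0$ and $N_n\to\infty$ with $\PP(\rho_{N_n}\le\theta_n)>2\delta$, contradicting the portmanteau theorem. Finally, the maximum of $D_{j,e'}(t)$ over all $t$, $j$, and $e'\ne e_j$ tends to $0$ in probability. This proves the claim.
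\end{proof}

\para{Proof of Theorem \ref{thm-main}.}
Part (ii) is Proposition \ref{prop-forward}, and part (i) is proved in Section \ref{app-exist}. To prove (iii), fix a weak equilibrium and $\delta\in(0,1)$. Choose a plan by Proposition \ref{prop-plan}. Then choose $\Delta$ and $\theta$ by Propositions \ref{prop-memory} and \ref{prop-read}. For $t\in[s_j,s_j+\Delta)$, complete the definition of $\tilde e_j$ by
$$
\tilde e_j(t)=\Phi_j\big(\tilde e_1(t),\ldots,\tilde e_{j-1}(t),\alpha(t),\zeta(t)\big).
$$
Let $\tilde\uu$ be the profile that applies the rule, at each time $t\in[s_j,s_{j+1})$, to the word $(\tilde e_1(t),\ldots,\tilde e_j(t))$. This word is a Borel function of $(t,\ux(t),\alpha(t))$. So $\tilde\uu$ is a Markov profile.

Put $\cB=\cB_1\cup\cB_2$. For large $N$ its probability under $\uu^{N,\Delta}$ is at most $4\delta$. Outside $\cB$, the controls of $\tilde\uu$ and $\uu^{N,\Delta}$ agree at all times. By the local property of stochastic integrals, their Girsanov densities also agree outside $\cB$. So the two measures give every event the same probability up to $4\delta$.

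Now let one player replace his strategy by the same $v$ in both profiles. The two new measures again agree outside $\cB$. By \eqref{Z} and the Cauchy--Schwarz inequality, they give $\cB$ probability at most $C\sqrt\delta$. The costs are bounded, so each cost under $\tilde\uu$, with or without a deviation, is within $C\sqrt\delta$ of the corresponding cost under $\uu^{N,\Delta}$.

Thus, for all large $N$, the profile $\tilde\uu$ is a Markov $C\sqrt\delta$-Nash equilibrium. Under it, the law of $(\mu_N,\alpha)$ is within distance $6\delta$ of that of $(\mu,\alpha)$. Let $\delta=\delta_N$ tend to $0$ slowly enough. \qed

\section{$N$-Player Games with Controlled Diffusion or Unbounded Actions}\label{sec:fail}

Theorem \ref{thm-main} assumes, as does the game of \cite{NYH20}, that the control acts only on the drift and ranges over a compact set. We show that part (ii) fails in general if either restriction is removed. No switching is needed.

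\subsection{Formulation}

Let $T=1$. In both games below, the players use a common feedback that is Lipschitz in the states, with a constant depending on $N$. A deviating player may use any progressively measurable square-integrable control, on any filtered space that carries the Brownian motions. The system then has a unique solution, so no question of well-posedness arises.

In both games, the coupling in the cost does not depend on the player's own state. It is therefore monotone in the sense of \cite{LL07}. The best response to every environment is the same, so the mean-field equilibrium is unique.

In the first game, $x_i=(X_i,Y_i,Z_i)$ starts from $0$, and $u_i=(u_i^1,u_i^2,u_i^3)\in[2,4]^2\times[-1,1]$. The dynamics and costs are
\begin{gather}
dX_i=\sqrt{2u_i^1}\,dw_i^1,\qquad dY_i=\sqrt{2u_i^2}\,dw_i^2,\qquad dZ_i=u_i^3\,dt+dw_i^3,\label{vol}\\
J_i=\EE\Big[\int_0^1\big|u_i(t)-(3,3,0)\big|^2dt+\frac KN\sum_{j=1}^N\tanh Z_j(1)\Big].\label{volcost}
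\end{gather}
The mean-field equilibrium is the centered Gaussian flow with covariance $\operatorname{diag}(6t,6t,t)$.

\begin{thm}\label{thm-vol}
Let $K$ be sufficiently large. The game \eqref{vol}--\eqref{volcost} has $\epsilon_N$-Nash equilibria, with $\epsilon_N\to0$, of the form $u_i(t)=\phi_N(x_i(t),\mu_N(t))$ and Lipschitz in $\ux(t)$. Along them, $\mu_N(t)$ converges in probability to the centered Gaussian law with covariance $\operatorname{diag}(2\sqrt8\,t,6t,t)$.
\end{thm}

With path-dependent strategies, a deviation could be read at once from the quadratic variation. The point of the theorem is that the present state suffices.

In the second game, $x_i=(Y_i,Z_i)$ starts from $(1,0)$, and $u_i\in\rr^2$. The dynamics and costs are
\begin{equation}\label{unb}
dx_i=u_i\,dt+dw_i,\qquad J_i=\EE\Big[\frac12\int_0^1|u_i(t)|^2dt+\frac1N\sum_{j=1}^NZ_j(1)\Big].
\end{equation}
The mean-field equilibrium is the marginal flow of Brownian motion started from $(1,0)$.

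\begin{thm}\label{thm-unb}
The game \eqref{unb} has $\epsilon_N$-Nash equilibria, with $\epsilon_N\to0$, of the form $u_i(t)=\phi_N(t,x_i(t),\mu_N(t))$, bounded and Lipschitz in $\ux(t)$. Along them, the first marginal of $\mu_N(t)$ converges to the law at time $t$ of a Brownian motion started from $1$ and conditioned to stay nonnegative on $[0,1]$.
\end{thm}

\subsection{Proof of Theorem \ref{thm-vol}}

The prescribed control of $X_i$ is inefficient. A deviation that saves cost shifts the fine digits of $X_i$. The $Y$-coordinates amplify this shift, and the mean of the $Z$-coordinates records it and triggers a punishment.

Let $\pi$ be the probability on $\rr/2\pi\mathbb Z$ with density proportional to $1/(3+\cos y)$. Put
$$
k(y)=\cos^2y-2(3+\cos y)\cos y,\qquad\bar k=\langle\pi,k\rangle=\langle\pi,\cos^2\rangle\in(0,1),\qquad\kappa=\bar k-k .
$$
Fix $\theta,\ell\in(0,1)$. Let $[z]$ denote the truncation of $z$ to $[-1,1]$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $0$ on $(-\infty,\theta]$ and to $1$ on $[2\theta,\infty)$. Define
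$$
\phi=\Big[N^{-3/5}\sum_j\kappa(X_j/\ell)\Big],\qquad\psi=\Big[N^{-3/5}\sum_j\cos(NY_j)\Big],\qquad\bar Z=\frac1N\sum_jZ_j .
$$
The prescribed controls are
$$
u_j^1=3+\cos(X_j/\ell),\qquad u_j^2=3-\phi\cos(NY_j),\qquad u_j^3=\psi+(1-\psi)\chi(N^{1/5}\bar Z).
$$
By symmetry we may let player $1$ use an arbitrary control, possibly the prescribed one. We first let $\ell\to0$ and then $N\to\infty$. The symbol $o(1)$ denotes a term whose supremum over $t\in[0,1]$ tends to $0$ in $L^1$ in this iterated limit, uniformly over the control of player $1$. Put
$$
D(t)=\int_0^t\kappa(X_1(s)/\ell)\,ds .
$$

\underline{Step 1:} Show that $D$ bounds the saving of player $1$.

Convexity gives $(v-3)^2\ge k(y)+2v\cos y$ for all $v$ and $y$. It\^o's formula for $\ell^2\cos(X_1/\ell)$ gives $\int_0^tu_1^1\cos(X_1/\ell)\,ds=o(1)$. Hence
\begin{equation}\label{saving}
\int_0^t(u_1^1-3)^2ds\ge\bar k\,t-D(t)-o(1).
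\end{equation}

\underline{Step 2:} Average over the other players.

The processes $X_j/\ell$, $j\ge2$, taken modulo $2\pi$, are independent and are not affected by player $1$. Each is a fixed ergodic diffusion with invariant law $\pi$, run at speed $\ell^{-2}$. Put $\Sigma=\sum_{j\ge2}\kappa(X_j/\ell)$ and $\phi^0=[N^{-3/5}\Sigma]$. Under the product of the laws $\pi$, the variable $\Sigma$ is centered. By Hoeffding's inequality, the event $\{|\Sigma|>N^{3/5}/2\}$ has probability at most $2e^{-N^{1/5}/C}$ under that law. So the stationary mean $\bar\phi$ of $\phi^0$ is smaller than every power of $1/N$. Outside this event, and for large $N$, we have $\phi=\phi^0+N^{-3/5}\kappa(X_1/\ell)$.

By the ergodic theorem, $\int_0^t(\phi^0-\bar\phi)ds\to0$ as $\ell\to0$, and the time spent in the event converges to its stationary probability. Let $V$ be a process with $|V|\le CN^3$ and $\EE|V(t)-V(s)|\le C_N|t-s|^{1/2}$, where $C_N$ depends neither on $\ell$ nor on the control of player $1$. Approximating $V$ by step processes, we obtain
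\begin{equation}\label{average}
\int_0^t\phi V\,ds=N^{-3/5}\int_0^t\kappa(X_1/\ell)V\,ds+o(1).
\end{equation}
The error also tends to $0$ in $L^4$.

\underline{Step 3:} Amplify the signal.

For $n=1,2$ put $S_n=\sum_{j\ge2}\cos(nNY_j)$ and $V_n=\sum_{j\ge2}\cos(NY_j)\cos(nNY_j)$. It\^o's formula gives
\begin{equation}\label{OU}
dS_n=-n^2N^2(3S_n-\phi V_n)\,dt+dM_n,\qquad d\langle M_n\rangle\le CN^3dt .
\end{equation}
Solve this linear equation by variation of constants. By \eqref{average}, the term containing $\phi V_n$ is at most $CN^{2/5}$, up to an error that is small in $L^4$. The stochastic convolution has $L^4$ norm at most $C\sqrt N$. So, for large $N$ and then small $\ell$,
\begin{equation}\label{Sn}
\|S_n(t)\|_{L^4}\le C\sqrt N\qquad(1/N\le t\le1),
\end{equation}
while $|S_n|\le N$ at all times.

Now integrate \eqref{OU} with $n=1$. Use $V_1=\frac12(N-1+S_2)$, together with \eqref{average} and \eqref{Sn}. This yields
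$$
\int_0^tS_1\,ds=\tfrac16N^{2/5}\big(D(t)+o(1)\big).
$$
By \eqref{Sn}, the part of $\EE\int_0^1|S_1|\,ds$ on which $|S_1|>N^{3/5}-1$ is at most $CN^{1/5}$. The truncation in $\psi$ and the term $\cos(NY_1)$ are therefore negligible, and
\begin{equation}\label{psi}
N^{1/5}\int_0^t\psi\,ds=\tfrac16D(t)+o(1),\qquad\int_0^1|\psi|\,ds=o(1).
\end{equation}
The martingale part of $\bar Z$ is of order $N^{-1/2}$, and the direct effect of player $1$ on $\bar Z$ is of order $1/N$. Hence
\begin{equation}\label{register}
N^{1/5}\bar Z(t)=\tfrac16D(t)+N^{1/5}\int_0^t(1-\psi)\chi(N^{1/5}\bar Z)\,ds+o(1).
\end{equation}

\underline{Step 4:} Compare the costs.

Let $\tau=\inf\{t:D(t)\ge24\theta\}\wedge1$. On $\{\tau<1\}$, \eqref{register} gives $N^{1/5}\bar Z(\tau)\ge4\theta-o(1)$. While $N^{1/5}\bar Z\ge2\theta$, the drift of $\bar Z$ is at least $1-2/N$, and the martingale part of $N^{1/5}\bar Z$ is $o(1)$. So, with probability tending to $1$, all other players use $u^3=1$ on $(\tau,1]$. They use $u^3\ge\psi$ at all times. Therefore, with probability tending to $1$,
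$$
Z_j(1)\ge w_j^3(1)+(1-\tau)-\int_0^1|\psi|\,ds\qquad\text{for all }j\ge2 .
$$
There is $c>0$ such that $\EE\tanh(w_1^3(1)+s)\ge cs$ for $s\in[0,1]$. The law of large numbers for the variables $\tanh(w_j^3(1)+s)$ holds uniformly in $s$. Together with \eqref{saving} at time $\tau$, this gives, for $K\ge1/c$,
\begin{equation}\label{lower}
J_1\ge\EE\big[\bar k\tau-24\theta+Kc(1-\tau)\big]-o(1)\ge\bar k-24\theta-o(1).
\end{equation}

Suppose now that player $1$ complies. Then $D=o(1)$ by the ergodic theorem. By \eqref{register}, with probability tending to $1$ the process $N^{1/5}\bar Z$ never reaches $\theta$. Thus $\int_0^1|u_j^3|\,dt=o(1)$. The stationary mean of $\phi^2$ is at most $CN^{-1/5}$, so $\int_0^1(u_j^2-3)^2dt=o(1)$. Hence $J_1=\bar k+o(1)$. By \eqref{lower}, the profile is a $(24\theta+o(1))$-Nash equilibrium.

Under this profile, $Y_j-\sqrt6\,w_j^2$ and $Z_j-w_j^3$ are $o(1)$. The $X_j$ are independent continuous martingales, independent of the $w_j^2$ and $w_j^3$. Their quadratic variations converge to $2\langle\pi,3+\cos\rangle\,t=2\sqrt8\,t$. This identifies the limit of $\mu_N(t)$. Finally, choose $\theta_N\to0$ slowly and $\ell_N\to0$ quickly. \qed

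\subsection{Proof of Theorem \ref{thm-unb}}

Let $\chi:\rr\to[0,1]$ be smooth, with bounded derivatives, and positive exactly on $(-\infty,0)$. For $M>0$, consider the problem of minimizing $\EE\int_0^1(\frac12u^2+M\chi(Y))dt$ subject to $dY=u\,dt+dw$ and $Y(0)=1$. By the Cole--Hopf transformation, its value is
$$
V_M=-\log\EE\exp\Big(-M\int_0^1\chi(1+w(t))\,dt\Big).
$$
As $M\to\infty$, $V_M$ increases to $V_\infty=-\log\PP(\min_{t\le1}w(t)\ge-1)<\infty$. The optimal feedback $h_M(t,y)$ is bounded and Lipschitz in $y$. The optimal law of $Y$ has a density proportional to $\exp(-M\int_0^1\chi(Y)dt)$ with respect to Wiener measure started from $1$.

Prescribe $u_j^1=h_{N^5}(t,Y_j)$ and $u_j^2=N\sum_k\chi(Y_k)$. If all players comply, then $\EE\int_0^1\chi(Y_k)dt\le V_\infty N^{-5}$. Since $0\le u_j^2\le N^2$,
$$
\EE\int_0^1u_j^2\,dt\le V_\infty N^{-3},\qquad\EE\int_0^1|u_j^2|^2dt\le V_\infty N^{-1}.
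$$
So $J_1\le V_\infty+C/N$.

If player $1$ deviates, each other player still uses $u_j^2\ge N\chi(Y_1)$. Hence
$$
J_1\ge\EE\int_0^1\Big(\tfrac12|u_1^1|^2+(N-1)\chi(Y_1)+\tfrac12|u_1^2|^2+\tfrac1Nu_1^2\Big)dt\ge V_{N-1}-\frac1{2N^2}.
$$
The profile is therefore an $\epsilon_N$-Nash equilibrium with $\epsilon_N\to0$. Under it the $Y_j$ are independent, and their common law converges in total variation to that of the conditioned Brownian motion. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem-FP}}

Write $a(t,x)=a(x,\mu(t),\varsigma(t))$, and let $\beta(t,x)$ be the drift averaged against $q(t,x;du)$. Then $\beta$ is bounded, and $a$ is bounded, uniformly elliptic, and Lipschitz in $x$. In divergence form, \eqref{FP} reads
\begin{equation}\label{divform}
\partial_t\nu=\dv\Big(\tfrac12a\nabla\nu+\big(\tfrac12\dv a-\beta\big)\nu\Big).
\end{equation}
We use the following classical facts.
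\begin{itemize}
\item Every weakly continuous probability solution of a Fokker--Planck equation with bounded coefficients is the marginal flow of a solution of the martingale problem \cite{Fig08}. The martingale problem for $(a,\beta)$ is well posed \cite{SV79}.
\item Equation \eqref{divform} has a fundamental solution $p(t,x;y)$ from time $0$, with
$$
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le p(t,x;y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)} .
$$
Bounded solutions satisfy interior H\"older estimates. The constants depend only on $T$, $d$, the ellipticity, and the bounds on the coefficients \cite{Ar68}.
\end{itemize}
Taking $f=1$ in \eqref{FP} shows that solutions have mass one. The first fact gives uniqueness, so $\nu(t,x)=\int p(t,x;y)\mu_0(dy)$. Since the coefficients are bounded, these flows are uniformly tight and uniformly $\frac12$-H\"older in time. Their closed convex hull $\mathcal K$ is compact, which proves (i).

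The Gaussian bounds give positivity and $\nu(t)\in L^2$ for $t>0$. The energy inequality then gives the $L^2$ statements in (ii). The Caccioppoli inequality on unit cubes and the Gaussian upper bound give $\int_s^T\!\int|\nabla_xp(t,x;y)|\,dx\,dt\le C_s$, uniformly in $y$. So $\nabla\nu\in L^1$.

For (iii), let $(\mu^n,\varsigma^n,q^n)\to(\mu,\varsigma,q)$. By (i), the H\"older estimates, and tightness, a subsequence of the solutions $\nu^n$ converges in $\cC$, with densities converging in $L^1([0,T]\times\rr^d)$. For almost every $t$, the coefficients evaluated at $(\mu^n(t),\varsigma^n(t))$ converge boundedly and locally uniformly in $(x,u)$. Also $\varsigma^n(T)\to\varsigma(T)$. We may therefore pass to the limit in \eqref{FP} and in $\cJ$. Uniqueness identifies the limit. \qed

\subsection{Proof of Lemma \ref{lem-MV}}

Existence follows from Schauder's theorem on $\mathcal K$. Continuity and nonanticipativity follow from compactness, once uniqueness is known on every interval $[0,t]$. So let $\mu$ and $\tilde\mu$ be two solutions, with time-dependent generators $\cL_s$ and $\tilde\cL_s$.

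Suppose first that $\sigma$ does not depend on the measure and that $b$ is Lipschitz in total variation. Girsanov's theorem and Pinsker's inequality give
$$
\|\mu(t)-\tilde\mu(t)\|_{TV}^2\le C\int_0^t\|\mu(s)-\tilde\mu(s)\|^2_{TV}\,ds,
$$
so $\mu=\tilde\mu$.

In the remaining case put $\rho(s)=\|\mu(s)-\tilde\mu(s)\|_{BL}$. Fix $t$ and $f\in C_b^\infty$ with $|f|\le1$ and $|\nabla f|\le1$. Let $h$ be the bounded solution of $\partial_sh+\cL_sh=0$ with $h(t)=f$; it belongs to $W^{1,2}_{p,\rm loc}$ for all $p<\infty$. Its probabilistic representation gives $|h(s,x)-f(x)|\le C\sqrt{t-s}$. So $h$ oscillates by at most $Cr$ on parabolic cylinders of radius $r$ at time distance of order $r^2$ from $t$.

Apply on these cylinders the interior $W^{1,2}_p$ estimate for coefficients that are Lipschitz in $x$ and measurable in time \cite{Kr08}. Summing over the cylinders, we find that $F=\sqrt{t-s}\,(|\nabla h|+|D^2h|)$ satisfies
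$$
\sup_y\int_0^t\!\int_{|x-y|\le1}F^p\,dx\,ds\le C_p\qquad\text{for every }p<\infty .
$$
The Gaussian upper bound and H\"older's inequality then give $\int_0^t\langle\tilde\mu(s),F^{12}\rangle ds\le C$. By the It\^o--Krylov formula \cite{Kr80} and H\"older's inequality with exponents $4$, $3/2$, and $12$,
$$
\big|\langle\tilde\mu(t)-\mu(t),f\rangle\big|=\Big|\int_0^t\big\langle\tilde\mu(s),(\tilde\cL_s-\cL_s)h\big\rangle ds\Big|\le C\int_0^t\frac{\rho(s)\langle\tilde\mu(s),F\rangle}{\sqrt{t-s}}\,ds\le C\Big(\int_0^t\rho(s)^4ds\Big)^{1/4}.
$$
Thus $\rho(t)^4\le C\int_0^t\rho(s)^4ds$, and $\rho=0$. \qed

\subsection{Proof of Lemma \ref{lem-back}}

The path $\varsigma$ has finitely many jumps, so we may assume that it is constant on $[s,T)$. By \eqref{divform} for $\mu$ and by (A1),
$$
\|a(t')-a(t)\|_\infty\le C\|\mu(t')-\mu(t)\|_{BL}\le C\int_t^{t'}\lambda(r)\,dr,\qquad\lambda=1+\|\nabla\mu\|_{L^1(\rr^d)},
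$$
for $s\le t\le t'<T$. By Lemma \ref{lem-FP}(ii), $\lambda\in L^1(s,T)$.

Let $\nu$ be the difference of the two flows, and put $A(t)=1-\frac12\dv(a(t)\nabla\,\cdot\,):H^1\to H^{-1}$. Write $\|\cdot\|$ for the $L^2$ norm and $(\cdot,\cdot)$ for the pairing. On $[s,T]$ we have $\nu\in L^2(H^1)$ and
$$
\partial_t\nu+A\nu=F,\qquad(A^{-1}F,F)\le C\|\nu\|^2 .
$$
The functions $\|\nu\|^2$ and $n=(A^{-1}\nu,\nu)$ are absolutely continuous, and
$$
\frac d{dt}\|\nu\|^2=-2(A\nu,\nu)+2(F,\nu),\qquad\dot n=-2\|\nu\|^2+2(F,A^{-1}\nu)+r,\qquad|r|\le C\lambda n .
$$
Here $r$ comes from the time dependence of $A$.

By assumption $n(s)>0$. As long as $n>0$, put $\Lambda=\|\nu\|^2/n$ and $y=\nu-\Lambda A^{-1}\nu$. Then $(Ay,y)=(A\nu,\nu)-\Lambda\|\nu\|^2$, and therefore
$$
\dot\Lambda=\frac{-2(Ay,y)+2(F,y)-\Lambda r}{n}\le\frac{(A^{-1}F,F)}{2n}+C\lambda\Lambda\le C\lambda\Lambda .
$$
So $\Lambda$ stays bounded. Since $\dot n/n\ge-2\Lambda-C\sqrt\Lambda-C\lambda$, the function $n$ cannot reach $0$ on $[s,T]$. \qed

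\subsection{Proof of Theorem \ref{thm-main}(i)}\label{app-exist}

Put $\alpha^n(t)=\alpha(\lfloor nt/T\rfloor T/n)$. This process has finitely many paths, and $\alpha^n\to\alpha$ in $\cD$ almost surely. The $\mathcal K$-valued flows adapted to $\alpha^n$ form a compact convex set. To such a flow $\mu$, assign the set of flows $\nu[\mu,\alpha^n,q]$, where $q$ minimizes $\EE\cJ(\mu,\alpha^n,\cdot)$ among the feedbacks adapted to $\alpha^n$.

By Lemma \ref{lem-FP}(iii), this correspondence has nonempty values and a closed graph. Its values are convex. Indeed, a convex combination of two occupation measures is the occupation measure of an adapted feedback, and the cost is linear in the occupation measure and the terminal law. The Kakutani--Fan--Glicksberg theorem gives a fixed point $\mu^n=M(\alpha^n,q^n)$, with $q^n$ optimal.

Along a subsequence, $(\alpha,q^n)$ converges in law to some $(\alpha,q)$. Let $\FF$ be generated by this pair. Then $\alpha$ is an $\FF$-chain, and $\mu^n$ converges jointly to $\mu=M(\alpha,q)$. Let $q'$ be a simple feedback whose variables $\xi_k$ are almost everywhere continuous functions of the past of $(\alpha,q)$. Evaluated at $(\alpha^n,q^n)$, it gives a feedback adapted to $\alpha^n$. The optimality of $q^n$ therefore passes to the limit and yields $\EE\cJ(\mu,\alpha,q)\le\EE\cJ(\mu,\alpha,q')$. By Lemma \ref{lem-simple}, $(\FF,q,\mu)$ is a weak equilibrium. \qed

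\end{document}
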